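\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\GQ}{G^{\mathrm Q}}
\newcommand{\Ks}{\mathsf K}
\newcommand{\KF}{\mathsf K^{\mathrm F}}
\newcommand{\WF}{W^{\mathrm F}}
\newcommand{\ws}{\mathsf w}
\newcommand{\bs}{\mathsf b}
\newcommand{\fs}{\mathsf f}
\newcommand{\ab}{\mathbf d}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\jsc}{sc}
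\DeclareMathOperator{\jcs}{cs}
\DeclareMathOperator{\jnc}{nc}
\DeclareMathOperator{\jcd}{cd}
\DeclareMathOperator{\jdc}{dc}
\DeclareMathOperator{\jds}{ds}
\DeclareMathOperator{\jsd}{sd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the classification of\\ (non)-frustrated Ising models in genus 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Tili\`ere and Rey classified the Ising models with real coupling constants on periodic isoradial graphs whose spectral curve has genus 1. We give a short proof of their theorem. The Kasteleyn matrix of the model is the identity minus a real orthogonal matrix. This forces a family of differentials on the spectral curve to be real, and odd under central symmetry. Their poles and zeros reduce the classification to a choice of two half-periods, which is settled by comparing three values of the Weierstrass function. No genericity of the angles or of the modular parameter is needed.
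\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, $\ZZ^2$-periodic isoradial graph with set of faces $F$, and let $G_1=G/\ZZ^2$ have set of faces $F_1$. Give the edges periodic \emph{coupling constants} $\eps_eJ_e$, with $\eps_e=\pm1$ and $J_e>0$. The \emph{Ising model} weighs a configuration of spins $\xi_v=\pm1$ by $\exp\sum_{e=vv'}\eps_eJ_e\xi_v\xi_{v'}$. Up to flipping spins, it depends only on $J$ and on the \emph{frustration function} $\delta_f=\prod_{e\in\partial f}\eps_e$. It is encoded by a dimer model on a bipartite graph $\GQ$~\cite{Dub,BdT}, the \emph{Ising-dimer model}, whose spectral curve we denote by $\Cc$.

\paragraph{Historical perspective.}
For positive coupling constants, the basic examples in genus 1 are Baxter's $Z$-invariant models~\cite{Bax,BdTR2}. George~\cite{Geo} characterized the spectral data of ferromagnetic models in every genus: the curve is a centrally symmetric Harnack curve, and the divisor lies in its Prym variety. With frustration, the curve need not be Harnack. De Tili\`ere and Rey~\cite{dTR} treated this case in genus 1, using Fock's parameterization of dimer models~\cite{Fock,BCdT}. Their proof classifies the real structures of the torus and then imposes five successive sets of necessary conditions, by means of identities between theta functions with characteristics, a Landen transformation and genericity arguments. We know of no other proof.

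\paragraph{Main contributions.}
We give a short proof of the main theorem of~\cite{dTR}. To state it, call \emph{corner} an incident pair $c=(v,f)\in V\times F$. Fock's model on $\GQ$, recalled in Section~\ref{sec:fock}, depends on a torus $\TT=\CC/(\ZZ+\tau\ZZ)$, a point $t\in\TT$, and an angle map. The latter gives each corner the angles $a_c,a'_c\in\TT$ of the two oriented train-tracks passing through it.

For $\tau\in i\RR^+$, let $k\in(0,1)$ be the elliptic modulus, $k'=\sqrt{1-k^2}$, and write $\hat x=2K(k)x$. Let $\rho\in\{\frac12,\frac{1+\tau}2\}$. For an edge $e$ with corners $c,c'$ in one adjacent face, and for a vertex or face of $G$ with corners $c_1,\dots,c_n$ in counterclockwise order, set
\[
\phi_e=\re(\hat a_c-\hat a_{c'}+\hat\rho),\qquad\qquad
\Pi=\prod_{i=1}^n\sn(\hat a_{c_{i-1}}-\hat a_{c_i}+\hat\rho).
\]
Indices are cyclic, and $\Pi$ does not depend on the lifts of the $a_{c_i}$ to $\CC$. In~\cite{dTR}, the arguments above are the differences $\beta-\alpha$, and the following conditions are called Necessary Conditions~V.

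\begin{defi}
The parameters of Fock's model are \emph{admissible} if $\tau\in i\RR^+$ and, for one of the three pairs $(\rho,t)$ of Table~\eqref{table}, the following hold in $\TT$.
\begin{itemize}
\item[(A1)] For every corner, $a'_c=a_c+\rho$.
\item[(A2)] If $\rho=\frac12$, every $a_c$ is real. If $\rho=\frac{1+\tau}2$, the dual graph $G^*$ is bipartite, and $a_{(v,f)}$ belongs to $\RR$ or to $\RR+\frac\tau2$ according to the color of $f$.
\item[(A3)] For every vertex $v$, $\Pi(v)<0$.
\end{itemize}
\end{defi}
\begin{equation}\label{table}
\renewcommand\arraystretch{1.7}
\begin{array}{|c||c|c|c|}
\hline
(\rho,t)&(\frac12,0)&(\frac12,\frac12)&(\frac{1+\tau}2,\frac12)\\
\hline\hline
\sinh(2J_e)&|\jsc\phi_e|&k'|\jsc\phi_e|&\frac{k'}k|\jnc\phi_e|\\
\hline
J_e&\frac12\ln\frac{1+|\sn\phi_e|}{|\cn\phi_e|}&\frac12\ln\frac{\dn\phi_e+k'|\sn\phi_e|}{|\cn\phi_e|}&\frac12\ln\frac{k'+\dn\phi_e}{k|\cn\phi_e|}\\
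\hline
\delta_f&-\sgn\Pi(f)&-\sgn\Pi(f)&-1\\
\hline
\end{array}
\end{equation}

Write $(\dagger)$ for the assumption that the characteristic polynomial is irreducible and that $\Cc$ has no singularities other than isolated real nodes.

\begin{thm}[\cite{dTR}]\label{thm:main}\leavevmode
\begin{enumerate}
\item Suppose that $\Cc$ has genus 1 and satisfies $(\dagger)$. Consider Fock's gauge equivalent dimer model on $\GQ$, built on the normalization $\TT$ of $\Cc$. Up to a modular transformation and a common translation of the angles, its parameters are admissible, and $J,\delta$ are given by Table~\eqref{table}.
\item Conversely, consider Fock's model on $\GQ$ with admissible parameters and a periodic angle map. Define $J,\delta$ by Table~\eqref{table}, and suppose that $\prod_{f\in F_1}\delta_f=1$. Then there are periodic signs $\eps$ for which this model is gauge equivalent to the Ising-dimer model with coupling constants $\eps J$; in particular it is real. The curve $\Cc$ is invariant under complex conjugation and under $(z,w)\mapsto(1/z,1/w)$, and has genus 1.
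\end{enumerate}
\end{thm}

As in~\cite{dTR}, Fock's model in Point 1 is the one supplied by the inverse spectral construction of~\cite{Fock}; it is the given object whose parameters are to be described. We drop the assumption of~\cite{dTR} that $\tau$ and the angles are generic. In Point 2 the curve may be reducible, and its genus means the sum of the geometric genera of its distinct irreducible components.

The proof rests on one observation. The left and right null vectors of the Kasteleyn matrix are the same, so the product of Fock's two null vectors at a corner is a differential that is odd under central symmetry. It is also real. Its poles give (A1) and the reality of the angles, and its zeros show that $t$ has order at most two. One formula in the function $\wp$ then covers all the columns of Table~\eqref{table}. Besides classical facts on elliptic functions and curves, we quote only the Kac--Ward formula on the torus and the description of the Newton polygon of a minimal graph.

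Several ingredients are borrowed. The null vectors are Fock's~\cite{Fock,BCdT}. The orthogonal form of the Kasteleyn matrix is the network model of~\cite{CF,MC}. The closest earlier result to Proposition~\ref{prop:sym} is George's Prym condition~\cite{Geo}, of which it is a version in genus 1 that allows frustration and nodes. Using positivity of Ising partition functions to restrict zero modes is in the spirit of~\cite{RL}. The products in Section~\ref{sec:genus} are variants of the massive exponentials of~\cite{BdTR1}.

\paragraph{Outline of the paper.}
Section~\ref{sec:back} fixes the notation. Section~\ref{sec:sym} derives the constraints coming from the symmetries of $\Cc$. Section~\ref{sec:class} computes the face-weights and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:back}

This section describes the two dimer models and lists the facts on elliptic functions that we use.

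\subsection{The Ising-dimer model}

An edge $e=vv'$ with adjacent faces $f,f'$ has four corners. The corners $(v,f)$ and $(v',f')$ are \emph{opposite}, and the train-tracks of $G$ are the chains of successively opposite corners. Isoradiality means that they do not self-intersect, and that two of them cross at most once.

The graph $\GQ$ has one \emph{external edge} $\ws_c\bs_c$ for each corner $c=(v,f)$. Traversed from the white vertex $\ws_c$ to the black vertex $\bs_c$, it has $v$ on its right and $f$ on its left. For each edge $e$, one end of each of the four external edges at its corners is used to form a \emph{square} $y_e$. The faces of $\GQ$ are thus the squares, the vertices of $G$ and the faces of $G$. External edges have weight $1$. The two sides of $y_e$ bordering $f,f'$ have weight $\tanh(2\eps_eJ_e)$, and the other two have weight $1/\cosh(2J_e)$. Choose periodic Kasteleyn signs $\pm1$, equal to $+1$ on external edges, and let $\Ks(\ws,\bs)$ be the resulting matrix.

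The \emph{face-weight} of a face with vertices $\ws_1,\bs_1,\dots,\ws_n,\bs_n$ in counterclockwise order is $W=\prod_j\Ks(\ws_j,\bs_j)/\Ks(\ws_j,\bs_{j-1})$. By the Kasteleyn condition,
\begin{equation}\label{eq:WI}
\begin{gathered}
W(y_e)=-\sinh^2(2J_e),\\
(-1)^{|v|}W(v)=-\prod_{e\ni v}\frac1{\cosh(2J_e)},\qquad
(-1)^{|f|}W(f)=-\delta_f\prod_{e\in\partial f}\coth(2J_e),
\end{gathered}
\end{equation}
where $|v|,|f|$ are degrees in $G$. Two matrices are \emph{gauge equivalent} if they have the same face-weights. Equivalently, one is obtained from the other by rescaling rows and columns.

A vector $X$ has \emph{multipliers} $(z,w)$ if translation by $m\in\ZZ^2$ multiplies it by $z^{m_1}w^{m_2}$. The matrix $\Ks$ acts on such vectors as a finite matrix $\Ks(z,w)$. The \emph{characteristic polynomial} is $P=\det\Ks(z,w)$, and $\Cc$ is its zero set in $(\CC^*)^2$.

\subsection{Fock's dimer model in genus 1}\label{sec:fock}

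Two oppositely oriented train-tracks of $\GQ$ run along each train-track of $G$, crossing each other at its external edges; the graph $\GQ$ is therefore minimal. Let $\Lambda$ be a lattice, $\TT=\CC/\Lambda$, and let $\sigma,\zeta,\wp$ be the Weierstrass functions. An \emph{angle map} assigns $\alpha_T\in\CC$ to each oriented train-track $T$ of $\GQ$.

Consider an edge from $\ws$ to $\bs$, with faces $\fs$ on its right and $\fs'$ on its left. Let $\alpha,\beta$ be the angles of the train-tracks separating $\ws$ from $\fs$ and from $\fs'$. The \emph{discrete Abel map} $\ab$ is determined by its value at a base vertex $v_\star\in V$ and the rule
\[
\ab(\fs)=\ab(\ws)+\alpha,\qquad \ab(\fs')=\ab(\ws)+\beta,\qquad \ab(\bs)=\ab(\ws)+\alpha+\beta.
\]
\emph{Fock's matrix} is
\[
\KF(\ws,\bs)=\frac{\sigma(\beta-\alpha)}{\sigma(\ab(\fs))\,\sigma(\ab(\fs'))}.
\]
Its entries on edges are required to be finite and non-zero: in $\TT$, crossing train-tracks have distinct angles, and $\ab$ does not vanish at faces. The model is \emph{periodic} if the angles are periodic and $\ab$ is periodic modulo $\Lambda$.

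For a face $\fs$ labeled as above, put $d=\ab(\fs)$, $\alpha_j=d-\ab(\ws_j)$ and $\beta_{j+1}=\ab(\bs_j)-d$. Its face-weight is
\begin{equation}\label{eq:WF}
\WF(\fs)=\prod_{j=1}^n\frac{\sigma(\alpha_j-\beta_{j+1})}{\sigma(\beta_j-\alpha_j)}\,\frac{\sigma(d+\beta_j-\alpha_j)}{\sigma(d+\beta_{j+1}-\alpha_j)}.
\end{equation}
This expression is elliptic in each of its $2n+1$ arguments, so lifts to $\CC$ may be chosen freely. It is unchanged by a common translation of the angles, and by multiplying $\Lambda$, the angles and $\ab$ by a common factor; the latter operation accounts for modular transformations. It is also unchanged when $\sigma(u)$ is multiplied by $e^{Bu^2}$, and the factors $\sigma(d+\cdot)$ may be multiplied by exponentials of linear functions. Hence, for $\Lambda=\ZZ+\tau\ZZ$, it agrees with the theta function expression of~\cite{dTR} when
\[
\ab(v_\star)=t+\tfrac{1+\tau}2 .
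\]

The two angles at a corner $c=(v,f)$ are $a_c=\ab(f)-\ab(\ws_c)$ and $a'_c=\ab(v)-\ab(\ws_c)$. Thus
\begin{equation}\label{eq:corner}
\ab(f)-\ab(v)=a_c-a'_c,\qquad\text{and}\qquad a_{\bar c}=a'_c\ \text{ if $\bar c$ is opposite to $c$.}
\end{equation}

\subsection{Elliptic functions}

All facts in this section can be found in~\cite{Law}. We have
\begin{equation}\label{eq:add}
\sigma(u+x)\sigma(u-x)=\sigma(u)^2\sigma(x)^2\bigl(\wp(x)-\wp(u)\bigr).
\end{equation}
A \emph{half-period} is one of the three points of order two of $\TT$. For a half-period $h$, the function $\sigma_h(u)=e^{-\zeta(h)u}\sigma(u+h)/\sigma(h)$ is even, does not depend on the lift of $h$, and satisfies $\sigma_h^2=(\wp-\wp(h))\,\sigma^2$.

Suppose that $\Lambda=\ZZ+\tau\ZZ$ with $\tau\in i\RR^+$. The values $e_1,e_2,e_3$ of $\wp$ at $\frac12,\frac{1+\tau}2,\frac\tau2$ satisfy $e_1>e_2>e_3$, and
\[
\wp(\RR)=[e_1,\infty],\qquad \wp(\RR+\tfrac\tau2)=[e_3,e_2],\qquad k^2=\frac{e_2-e_3}{e_1-e_3},\qquad \wp(u)=e_3+\frac{e_1-e_3}{\sn^2\hat u}.
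\]
Moreover,
\begin{equation}\label{eq:jac}
\begin{gathered}
\sigma_{\frac12}(u):\sigma_{\frac{1+\tau}2}(u):\sigma_{\frac\tau2}(u)=\cn\hat u:\dn\hat u:1,\\
\jcd u=\sn(u+K),\qquad \jdc u=k\sn(u+K+iK'),\\
\jcs u=-k'\jsc(u+K),\qquad \jds u=-k'\jnc(u+K).
\end{gathered}
\end{equation}

\section{Symmetries of the spectral curve}\label{sec:sym}

We first record what is special about the matrix $\Ks$, then recall Fock's null vectors, and finally combine the two. Through $c\mapsto\bs_c$ and $c\mapsto\ws_c$, vectors on black vertices and vectors on white vertices are both viewed as vectors on corners.

\subsection{Two properties of the Ising-dimer model}

\begin{lem}\label{lem:ising}\leavevmode
\begin{enumerate}
\item The matrices $\Ks$ and $\Ks^{\mathsf T}$ have the same null vectors. The curve $\Cc$ is invariant under complex conjugation and under $(z,w)\mapsto(1/z,1/w)$.
\item At most one of the four points $(\pm1,\pm1)$ belongs to $\Cc$.
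\end{enumerate}
\end{lem}

\begin{proof}
1. Write $\Ks=I-U$, where $I$ comes from the external edges. The matrix $U$ consists of one $2\times2$ block for each square. The block of $y_e$ has entries $\pm\tanh(2J_e)$ on one diagonal and $\pm1/\cosh(2J_e)$ on the other. The product of the four entries is negative by the Kasteleyn condition, so the block is orthogonal. Hence $U^{\mathsf T}=U^{-1}$, and $X=UX$ if and only if $X=U^{\mathsf T}X$. Central symmetry follows, since $\Ks^{\mathsf T}$ acts on vectors with multipliers $(z,w)$ as $\Ks(1/z,1/w)^{\mathsf T}$. Invariance under conjugation holds because $\Ks$ is real.

2. Let $Z_{ij}$ be the sum of $\prod_e\tanh(\eps_eJ_e)$ over the even subgraphs of $G_1$ with homology class $(i,j)$ modulo 2. By the Kac--Ward formula~\cite[Proposition 2.1 and Theorem 3.1]{CDC}, the four values $P(\pm1,\pm1)$ are, in some order and up to non-zero factors, the numbers
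\[
\bigl(2Z_{00}-A(z,w)\bigr)^2,\qquad A(z,w)=Z_{00}+zZ_{10}+wZ_{01}+zwZ_{11},\qquad z,w=\pm1.
\]
This is an identity between rational functions of the $\tanh(\eps_eJ_e)$, so it holds for couplings of either sign. By the high temperature expansion, each $A(z,w)$ is a positive multiple of an Ising partition function on $G_1$, with periodic or antiperiodic boundary conditions. So these four numbers are positive, and their sum is $4Z_{00}$. Two of them cannot both equal $2Z_{00}$.
\end{proof}

\subsection{Fock's null vectors}

The next lemma is due to Fock~\cite{Fock}, see also~\cite{BCdT}. For $\Psi=(z,w)$ and $m\in\ZZ^2$, write $\Psi^m=z^{m_1}w^{m_2}$.

\begin{lem}\label{lem:fock}
Suppose that a periodic Fock model is gauge equivalent to $\Ks$. Then there are a meromorphic map $\Psi:\TT\to\Cc$ and meromorphic vectors $X(u),X^*(u)$, which up to scalar factors depend only on $u\in\TT$, with the following properties.
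\begin{enumerate}
\item $\Ks X=0$ and $\Ks^{\mathsf T}X^*=0$. The multipliers of $X(u)$ are $\Psi(u)$, and those of $X^*(u)$ are $1/\Psi(u)$.
\item For $c=(v,f)$, the differential $\omega_c=X_cX_c^*\,\dd u$ on $\TT$ has simple poles at $a_c$ and $a_c'$, with residues $1$ and $-1$, and no other pole. Its zeros are $a_c+\ab(v)$ and $a'_c-\ab(v)$.
\item For every chain of successively incident vertices and faces $v_0,f_1,v_1,\dots,f_N,v_N=v_0+m$,
\[
\sum_{i=1}^N\bigl(\omega_{(v_{i-1},f_i)}-\omega_{(v_i,f_i)}\bigr)=-\dd\log\Psi^m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Define $\mathcal E(u)$ on the vertices and faces of $\GQ$ by $\mathcal E_{v_\star}=1$, multiplying by $\sigma(u-\alpha_T)$ at each step where $\ab$ increases by $\alpha_T$. Set
\[
\psi_\bs=\frac{\sigma(\ab(\bs)-u)}{\mathcal E_\bs(u)},\qquad
\psi^*_\ws=\sigma(\ab(\ws)+u)\,\mathcal E_\ws(u),\qquad
H_\fs=\frac{\mathcal E_\fs'(u)}{\mathcal E_\fs(u)}+\zeta(\ab(\fs)).
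\]
For every edge,
\begin{equation}\label{eq:fay}
\KF(\ws,\bs)\,\psi_\bs\psi^*_\ws
=\frac{\sigma(\beta-\alpha)\,\sigma(\ab(\bs)-u)\,\sigma(\ab(\ws)+u)}{\sigma(\ab(\fs))\,\sigma(\ab(\fs'))\,\sigma(u-\alpha)\,\sigma(u-\beta)}
=H_{\fs'}-H_\fs .
\end{equation}
Indeed, the last two expressions are elliptic in $u$, have only simple poles at $\beta$ and $\alpha$, with residues $1$ and $-1$, and vanish at $-\ab(\ws)$. Summing~\eqref{eq:fay} around a vertex shows that $\psi$ and $\psi^*$ are right and left null vectors of $\KF$. Rescaling them by the gauge factors gives null vectors $X,X^*$ of $\Ks$, with $\Ks(\ws,\bs)X_\bs X^*_\ws=H_{\fs'}-H_\fs$. On external edges this is Point 2, with $\omega_c=(H_f-H_v)\,\dd u$. Dividing the identities for two adjacent edges shows that ratios of entries of $X$, or of $X^*$, are elliptic.

The function~\eqref{eq:fay} and the matrix $\Ks$ are invariant under $\ZZ^2$. So $X_{\bs+m}/X_\bs=X^*_\ws/X^*_{\ws+m}$ on every edge, and by connectedness this ratio does not depend on the edge. This defines $\Psi^m$ and proves Point 1. By quasi-periodicity of $\sigma$, for any $v\in V$,
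\begin{equation}\label{eq:psi}
\Psi^m(u)=\mathrm{const}\cdot e^{-\eta u}\,\frac{\mathcal E_v(u)}{\mathcal E_{v+m}(u)},\qquad \eta=\zeta(\ab(v+m))-\zeta(\ab(v)).
\end{equation}
Hence $\dd\log\Psi^m=-(H_{v+m}-H_v)\,\dd u$, which is Point 3.
\end{proof}

By~\eqref{eq:psi}, each train-track $T$ of $\GQ/\ZZ^2$ contributes to the order of $\Psi^m$ at $\alpha_T$ its intersection number with $m$, and there are no other zeros or poles. The map $\Psi$ is the parameterization of $\Cc$ used in~\cite{dTR}. In Point 1 of Theorem~\ref{thm:main}, saying that Fock's model is built on the normalization of $\Cc$ means that it is periodic and that $\Psi$ is birational.

\subsection{The two involutions}

Call a Fock model \emph{symmetric} if there are two distinct half-periods $\rho,s$ such that, in $\TT$,
\[
a'_c=a_c+\rho\ \text{ for every corner }c,\qquad \ab(v)=s\ \text{ for every }v\in V.
\]
By~\eqref{eq:corner}, $\ab(f)$ is then the third half-period $s'=s+\rho$ for every $f\in F$.

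\begin{prop}\label{prop:sym}
Under the assumptions of Point 1 of Theorem~\ref{thm:main}, Fock's model is symmetric, and all its angles are fixed by an anti-holomorphic involution $\kappa$ of $\TT$.
\end{prop}

\begin{proof}
Since $\Psi$ is birational, the two symmetries of Lemma~\ref{lem:ising} lift to a holomorphic involution $\iota$ and an anti-holomorphic involution $\kappa$ of $\TT$, with $\Psi\circ\iota=1/\Psi$ and $\Psi\circ\kappa=\overline\Psi$. At a smooth point of $\Cc$, the kernel of $\Ks(z,w)$ is a line, for otherwise all cofactors, and hence $\dd P$, would vanish.

For generic $u$, both $X^*(u)$ and $X(\iota u)$ are null vectors of $\Ks$ with multipliers $1/\Psi(u)$, by Lemma~\ref{lem:ising}. They are therefore proportional. So the vector $(X_c(u)X^*_c(u))_c$ is proportional to $(X_c(u)X_c(\iota u))_c$, which is unchanged by $u\mapsto\iota u$. Thus $\iota^*\omega_c=g\,\omega_c$ for a function $g$ that does not depend on $c$. Summing as in Point 3 of Lemma~\ref{lem:fock} gives $\iota^*(\dd z/z)=g\,\dd z/z$. As $z\circ\iota=1/z$ is not constant, $g=-1$. In the same way, since $\Ks$ is real, $X(\kappa u)$ and $X^*(\kappa u)$ are proportional to the complex conjugates of $X(u)$ and $X^*(u)$, and the same sum fixes the factor. We obtain
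\[
\iota^*\omega_c=-\omega_c,\qquad \kappa^*\omega_c=\overline{\omega_c}.
\]
Comparing residues, $\iota$ exchanges $a_c$ and $a'_c$, and $\kappa$ fixes each of them.

The involution $\iota$ is either the translation by a half-period or a map $u\mapsto b-u$, which has four fixed points. Now $\Psi$ sends a fixed point to one of the points $(\pm1,\pm1)$. At most one of these lies on $\Cc$ by Lemma~\ref{lem:ising}, and it has at most two preimages by $(\dagger)$. So $\iota$ is the translation by a half-period $\rho$, and $a'_c=a_c+\rho$.

Finally, $\iota$ permutes the two zeros of $\omega_c$ and has no fixed point. Hence $a'_c-\ab(v)=a_c+\ab(v)+\rho$, that is, $2\ab(v)=0$. By~\eqref{eq:corner}, $\ab$ takes a single value $s$ on $V$ and the value $s+\rho$ on $F$, and neither is zero.
\end{proof}

\section{Classification of Ising models in genus 1}\label{sec:class}

Section~\ref{sec:weights} computes the face-weights of symmetric models. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, apart from the value of the genus in Point 2, which is the subject of Section~\ref{sec:genus}.

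\subsection{Face-weights of symmetric models}\label{sec:weights}

Consider a symmetric Fock model. For an edge $e$ with corners $c,c'$ in one adjacent face, put
\[
x_e=a_c-a_{c'},\qquad Y_e=\frac{\wp(x_e)-\wp(\rho)}{\wp(\rho)-\wp(s)}.
\]
By~\eqref{eq:corner}, the point $\pm x_e\in\TT$ does not depend on the choice of face, and the angles $a$ at the two corners of $e$ at one of its endpoints differ by $\pm x_e+\rho$. Since crossing train-tracks have distinct angles, $x_e\notin\{0,\rho\}$. Around a vertex or face of $G$ with corners $c_1,\dots,c_n$ in counterclockwise order, fix lifts of the $a_{c_j}$ and put $x_j=a_{c_{j-1}}-a_{c_j}$, so that $\sum_jx_j=0$.

\begin{lem}\label{lem:weights}
We have
\begin{equation}\label{eq:sym}
\WF(y_e)=-Y_e,\qquad
(-1)^n\WF(v)=\prod_{j=1}^n\frac{\sigma_\rho(x_j)}{\sigma_{s'}(x_j)},\qquad
(-1)^n\WF(f)=\prod_{j=1}^n\frac{\sigma_s(x_j)}{\sigma_\rho(x_j)}.
\end{equation}
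The model is gauge equivalent to the Ising-dimer model if and only if, for all $e,v,f$,
\begin{equation}\label{eq:crit}
\sinh^2(2J_e)=Y_e,\qquad (-1)^{|v|}\WF(v)<0,\qquad (-1)^{|f|}\delta_f\WF(f)<0.
\end{equation}
\end{lem}

\begin{proof}
We substitute in~\eqref{eq:WF}. Around $y_e$, with $c'$ following $c$ counterclockwise in their face, take $(\alpha_1,\alpha_2)=(a_c+\rho,a_c)$, $(\beta_1,\beta_2)=(a_{c'}+\rho,a_{c'})$ and $d=s+x_e$. By~\eqref{eq:add},
\[
\WF(y_e)=\frac{\sigma(x_e+\rho)\sigma(x_e-\rho)}{\sigma(x_e)^2}\,\frac{\sigma(s)^2}{\sigma(s+\rho)\sigma(s-\rho)}=-Y_e.
\]
Around $v$, take $\alpha_j=a_{c_{j-1}}+\rho$, $\beta_{j+1}=a_{c_j}$ and $d=s$. Around $f$, take $\alpha_j=a_{c_j}$, $\beta_{j+1}=a_{c_j}+\rho$ and $d=s-\rho$. The $j$-th factor of~\eqref{eq:WF} is, respectively,
\[
-\frac{\sigma(x_j+\rho)}{\sigma(\rho)}\,\frac{\sigma(s-\rho)}{\sigma(s-\rho-x_j)}
\qquad\text{and}\qquad
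-\frac{\sigma(\rho)}{\sigma(x_j+\rho)}\,\frac{\sigma(s+x_j)}{\sigma(s)}.
\]
This gives~\eqref{eq:sym}, because the exponentials in the definition of $\sigma_h$ cancel when $\sum_jx_j=0$. Next,
\[
\frac{\sigma_s^2}{\sigma_\rho^2}(x_e)=\frac{\wp(x_e)-\wp(s)}{\wp(x_e)-\wp(\rho)}=1+\frac1{Y_e},\qquad
\frac{\sigma_\rho^2}{\sigma_{s'}^2}(x_e+\rho)=\frac{\wp(\rho)-\wp(s)}{\wp(x_e)-\wp(s)}=\frac1{1+Y_e}.
\]
In the second identity, both sides are elliptic in $x_e$, with a double zero at $0$, a double pole at $s$, and value $1$ at $\rho$. So once $\sinh^2(2J_e)=Y_e$, the face-weights at $v$ and $f$ agree with~\eqref{eq:WI} up to sign, and~\eqref{eq:crit} says that the signs agree.
\end{proof}

Suppose now that $\Lambda=\ZZ+\tau\ZZ$ with $\tau\in i\RR^+$, and that $\rho\neq\frac\tau2$. Put $\Delta=\prod_j\dn\hat x_j$. It does not depend on the lifts. If the $x_j$ are real in $\TT$, the lifts can be chosen to make them real, and so $\Delta>0$. Inserting~\eqref{eq:jac} in~\eqref{eq:sym}, and recalling that $t=s-\frac{1+\tau}2$, we get four cases.
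\begin{equation}\label{eq:four}
\renewcommand\arraystretch{1.4}
\begin{array}{|c|c|c||c|c|c|}
\hline
\rho&s&t&Y_e&(-1)^n\WF(v)&(-1)^n/\WF(f)\\
\hline\hline
\frac12&\frac{1+\tau}2&0&\jsc^2(\hat x_e+K)&\Pi\Delta&\Pi\\
\frac12&\frac\tau2&\frac12&k'^2\jsc^2(\hat x_e+K)&\Pi&\Pi\Delta\\
\frac{1+\tau}2&\frac\tau2&\frac12&(k'/k)^2\jnc^2(\hat x_e+K)&k^n\Pi&\Delta\\
\frac{1+\tau}2&\frac12&\frac\tau2&\text{(not needed)}&\Delta&k^n\Pi\\
\hline
\end{array}
\end{equation}
In the first three rows, when all the $x_e$ are real, every $\Delta$ that occurs is positive, and we may take $\phi_e=\hat x_e+K$. Solving for $J_e$ with $e^{2J}=\sinh 2J+\cosh 2J$, we conclude:
\begin{equation}\label{eq:key}
\parbox{0.86\textwidth}{\emph{in the first three rows of~\eqref{eq:four}, if all the $x_e$ are real, then~\eqref{eq:crit} holds if and only if {\upshape(A3)} holds and $J,\delta$ are given by Table~\eqref{table}.}}
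\end{equation}

\subsection{Proof of the classification}\label{sec:proof}

\begin{proof}[Proof of Point 1 of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sym} the model is symmetric, so~\eqref{eq:crit} holds. Translate the angles so that one of them is $0$. Then $\kappa$ fixes $0$, and after a rotation $\kappa(u)=\bar u$. In particular $\overline\Lambda=\Lambda$, and $\wp(\bar u)=\overline{\wp(u)}$.

\emph{The lattice.} The points $\rho$ and $x_e$ are differences of angles, so $\kappa$ fixes them, and $\wp(\rho),\wp(x_e)$ are real. Since $Y_e=\sinh^2(2J_e)$ is real and non-zero, $\wp(s)$ is real too. Hence $\kappa$ fixes $s$, and thus all three half-periods. This means that $\bar\lambda\pm\lambda\in2\Lambda$ for all $\lambda\in\Lambda$, so $\Lambda$ is generated by a real and an imaginary vector. After a dilation, $\Lambda=\ZZ+\tau\ZZ$ with $\tau\in i\RR^+$. The fixed locus of $\kappa$ is then $\RR\cup(\RR+\frac\tau2)$, on which $\wp\geq e_3$.

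\emph{The half-periods.} The inequality $Y_e>0$ says that $\wp(\rho)$ lies strictly between $\wp(s)$ and $\wp(x_e)$. So $\wp(\rho)\neq e_3$, and we are in one of the rows of~\eqref{eq:four}. In the last row, $\wp(x_e)<e_2$, so $x_e\in\RR+\frac\tau2$ for all $e$. The differences $\pm x_e+\rho$ around a vertex are then real, and $(-1)^n\WF(v)=\Delta>0$, which contradicts~\eqref{eq:crit}. In the first three rows, $\wp(x_e)>\wp(\rho)\geq e_2$, so all the $x_e$ are real. Now~\eqref{eq:key} gives (A3) and Table~\eqref{table}.

\emph{The angles.} Since the $x_e$ are real, the circle $\RR$ or $\RR+\frac\tau2$ containing $a_{(v,f)}$ depends only on $f$. By~\eqref{eq:corner}, it is shifted by $\rho$ when $f$ is replaced by an adjacent face. This is (A2).
\end{proof}

\begin{proof}[Proof of Point 2 of Theorem~\ref{thm:main}, except for the genus]
By (A1) and~\eqref{eq:corner}, the model is symmetric, periodic, and in one of the first three rows of~\eqref{eq:four}. By (A2), the $x_e$ are real. The graph $G_1$ has an even number of faces with $\delta_f=-1$. Join them in pairs by dual paths, and let $\eps_e=-1$ on the edges crossed an odd number of times, and $\eps_e=1$ on the others. These signs have frustration function $\delta$. By~\eqref{eq:key} and Lemma~\ref{lem:weights}, the two dimer models are gauge equivalent. The symmetries of $\Cc$ are those of Lemma~\ref{lem:ising}.
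\end{proof}

\subsection{The genus in the converse statement}\label{sec:genus}

In the setting of Point 2, Lemma~\ref{lem:fock} maps the torus $\TT$ to $\Cc$, and this parameterization is the reason given in~\cite{dTR} for $\Cc$ to have genus 1. Since $\Psi$ need not be birational, we check that nothing degenerates.

\begin{prop}\label{prop:genus}
In Point 2 of Theorem~\ref{thm:main}, the image of $\Psi$ is a component of $\Cc$ of geometric genus 1, and any other component is rational.
\end{prop}

\begin{proof}
\emph{Step 1: the image has genus 1.} Let $\chi(u)=\sqrt{k'}\jsc\hat u$ if $\rho=\frac12$, and $\chi(u)=\sqrt{kk'}\jsd\hat u$ otherwise. This function is odd, $\Lambda$-periodic up to sign, and $\chi(u)\chi(u+\rho)$ is a constant of modulus one. It is the ratio $\theta_1/\theta_2$, resp. $\theta_1/\theta_3$, of Jacobi theta functions at $\pi u$. In their product expansions, for fixed $\im u$, the non-constant moduli of the factors are multiples of $|1-re^{2\pi i\re u}|$ for $\theta_1$, and of $|1+re^{2\pi i\re u}|$ for $\theta_2,\theta_3$, with $r>0$. So for fixed $\im u$, $|\chi(u)|$ is a strictly increasing function of the distance $\|\re u\|$ from $\re u$ to $\ZZ$.

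We have $\omega_c=\dd\log\chi(u-a_c)$, since both sides have the same poles and residues and vanish at $a_c+s$. For an edge $vv'$ of a face $f$, put
\[
r_{vv'}(u)=\chi(u-a_{(v,f)})\big/\chi(u-a_{(v',f)}).
\]
By Point 3 of Lemma~\ref{lem:fock}, the product $R$ of these functions along a path from $v$ to $v+m$ is a constant multiple of $\Psi^{-m}$. Moreover $|R(u)R(u+\rho)|=1$.

Fix $u\in\TT$ and a vertex $v$. The $j$-th factor of $\Pi(v)$ has its argument $\hat x_j+\hat\rho$ real modulo the period $2iK'$ of $\sn$, so it has the sign of $\cos(\pi\re x_j)$. Join the successive points $\re a_{c_j}$ of $\RR/\ZZ$ by arcs of length less than $\frac12$. By (A3), the resulting loop has odd degree, so one of the arcs contains $\re u$. Let $c=(v,f)$ and $c'$ be the corresponding corners, and $vv'$ their common edge. Then
\[
\|\re(u-a_c)\|<\tfrac12-\|\re(u-a_{c'})\|=\|\re(u-a_{(v',f)})\|,
\]
because $a_{(v',f)}=a_{c'}+\rho$. As $a_c-a_{(v',f)}$ is real, $|r_{vv'}(u)|<1$. Repeat this from $v'$ until two of the visited vertices are translates of each other. The path between them gives an $R$ with $|R(u)|<1<|R(u+\rho)|$.

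So for every $u$ there is an $m$ with $\Psi^m(u+\rho)\neq\Psi^m(u)$. The image of $\Psi$ is thus a curve; let $\widetilde\Cc$ be its normalization. Since $z(u)z(u+\rho)$ and $w(u)w(u+\rho)$ are constant, translation by $\rho$ descends to an automorphism of $\widetilde\Cc$, which has no fixed point. Hence $\widetilde\Cc$ is not a sphere. Being an image of $\TT$, it has genus 1.

\emph{Step 2: generic angles.} Suppose that the real parts of angles belonging to distinct train-tracks of $G_1$ never differ by a rational number. Then the train-tracks of $\GQ/\ZZ^2$ have distinct angles, and these are exactly the points where $z$ or $w$ has a zero or a pole. By Step 1, the map $\TT\to\widetilde\Cc$ is the quotient by a finite group of translations, not containing $\rho$. This group permutes the angles, so it is contained in $\{0,\rho\}$ and is trivial. Thus $\Psi$ is birational onto the zero set of an irreducible factor $Q$ of $P$.

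For a minimal graph, the Newton polygon of $P$ is contained in a translate of the polygon $N$ whose sides are the homology classes of the train-tracks, with equality for positive weights~\cite[Theorem 3.12]{GK}. The widths of the Newton polygon of $Q$ along the two axes are the degrees of the functions $w$ and $z$ on $\TT$. By~\eqref{eq:psi}, these are the widths of $N$. So $P/Q$ is a monomial, and $\Cc$ is the image of $\Psi$.

\emph{Step 3: arbitrary angles.} Approximate the angle map by maps as in Step 2, moving only real parts. This preserves admissibility and $\delta$, and gives $P_j\to P$ and $\Psi_j\to\Psi$ away from the angles. As $P\neq0$ by Lemma~\ref{lem:ising}, every point $p\in\Cc$ is a limit of points $\Psi_j(u_j)$, and we may assume that $u_j\to u$. If $u$ is not an angle, then $p=\Psi(u)$. If $u=\alpha_T$, let $m\neq0$ be the homology class of $T$. The zeros and poles of $\Psi_j^m$ come from train-tracks not parallel to $T$. These cross $T$, so their angles stay away from $\alpha_T$. Hence $p^m=\Psi^m(\alpha_T)$. Therefore $\Cc$ lies in the union of the image of $\Psi$ and of finitely many curves $z^{m_1}w^{m_2}=\mathrm{const}$, whose components are rational.
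\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Under the assumptions of Point 1, the fixed locus of $\kappa$ has two components, which recovers the maximality of $\Cc$ proved in~\cite{dTR}. In that setting $\Psi(u+\rho)=1/\Psi(u)$, so $|R|=|\Psi^{-m}|$ in Step 1 above. That step then shows that $\Cc$ does not meet the torus $|z|=|w|=1$. In other words, the origin lies outside the amoeba of $\Cc$, a point left open in~\cite{dTR}.
\end{rem}

\end{document}
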